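\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{geometry}

\title{Iterated gaps and the Poisson process underlying the GEM distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GEM}{\mathsf{GEM}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\overset{d}{=}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
The break points of a $\GEM(0,\theta)$ distribution come from the Poisson process with intensity $\theta\,dx/x$ on $(0,\infty)$, whose gaps are known to form another copy of the same process. We show that these processes are the equilibria of the deterministic dynamics which replaces a set of points by its set of gap lengths. Starting from any scale invariant point process of finite entropy, every limit in law of the iterated gaps is a mixture of scale invariant Poisson processes. Hence these mixtures are the only processes of that class which are distributed like their own gaps. Each scale invariant Poisson process is mixing for the dynamics. With no assumption of scale invariance, we show that a Poisson process has Poisson gaps only if its intensity is $\theta\,dx/x$, and we prove the corresponding converse to the Feller coupling for Bernoulli trials.
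\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a subset of $(0,\infty)$ with finitely many points in each compact interval. A \emph{gap} of $X$ is a bounded connected component of $(0,\infty)\setminus X$. We write $\Delta X$ for the collection of gap lengths, with multiplicities but without order. Two classical examples are the following.
\begin{itemize}
\item If $X$ consists of $n$ independent standard exponential variables, then by the Sukhatme--R\'enyi representation \cite{Renyi}, $\Delta X$ consists of independent exponential variables with rates $1,\dots,n$.
\item If $X$ consists of the tail sums $R_j:=\prod_{i\le j}(1-H_i)$, $j\ge0$, of a stick-breaking model with factors $H_i$, then $\Delta X$ consists of the frequencies $P_j=R_{j-1}-R_j$. In the $\GEM(0,\theta)$ model the $H_i$ are i.i.d.\ beta$(1,\theta)$. Then $R_1,R_2,\dots$ form a Poisson process with intensity $\theta\,dx/x$ on $(0,1)$, as observed by Ignatov \cite{Ignatov}.
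\end{itemize}
Pitman and Yakubovich \cite{PY} combined these two facts to show that a sample from $\GEM(0,\theta)$ has independent geometric gaps between its order statistics. They also showed that no other model with i.i.d.\ factors has independent sample gaps for all large sample sizes.

Our subject is the gaps of the underlying point process. Let $\pi_\theta$ be the law of the Poisson process with intensity $\theta\,dx/x$ on $(0,\infty)$, with $\pi_0$ the law of the empty set. The \emph{scale invariant spacing lemma} of Arratia, Barbour and Tavar\'e \cite{Arratia}, \cite[Lemma 7.1]{ABT06} says that
\begin{equation}\label{spacing}
\Delta X\ed X\qquad\mbox{if $X$ has law }\pi_\theta .
\end{equation}
Other proofs were given by Gnedin \cite{Gnedin} and by Pitman and You \cite{PYou}. The converse problem is to decide which other point processes, and in particular which other Poisson processes, reproduce themselves in this way. It goes back to Arratia \cite{Arratia}, and we know of no earlier solution in either form.

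We approach this problem by iterating $\Delta$. Call a point process \emph{scale invariant} if $cX\ed X$ for every $c>0$. Put $W_L:=[1,\re^L)$. The \emph{rate} of a scale invariant process is its expected number of points in $W_1$. If $\mu$ is its law, let $H_L(\mu)$ be the relative entropy of $\mu$ with respect to $\pi_1$, both restricted to $W_L$. The \emph{entropy} of the process is
\begin{equation}\label{hdef}
h(\mu):=\lim_{L\to\infty}H_L(\mu)/L .
\end{equation}
A \emph{Poisson mixture} is a law of the form $\int\pi_\vartheta\,\rho(d\vartheta)$ for a probability measure $\rho$ on $[0,\infty)$. Convergence in law refers to the vague topology on $(0,\infty)$.

\begin{theorem}\label{thm:main}
Let $X$ be a scale invariant point process with finite entropy and rate $\theta$. Then each of $\Delta X,\Delta^2X,\dots$ has distinct points almost surely, and their laws form a relatively compact sequence. Every limit point of this sequence is a Poisson mixture with rate $\theta$.
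\end{theorem}

No randomness is added along the way, since $\Delta^tX$ is a function of $X$. Together with \eqref{spacing}, the theorem gives:

\begin{corollary}\label{crl:fixed}
A scale invariant point process $X$ of finite entropy satisfies $\Delta X\ed X$ if and only if its law is a Poisson mixture.
\end{corollary}

The entropy condition cannot be dropped. For any $b>1$ and $U$ uniform on $(0,1)$, the set $\{b^{U+i},\,i\in\BZ\}$ is scale invariant and is distributed like its gaps. This is the scale invariant version of stick-breaking with constant factors. For smooth factors we obtain the following.

\begin{corollary}\label{crl:ram}
Suppose $\xi:=-\log(1-H)$ has finite mean $1/\theta$ and a density $g$ with $\int g\log^+g<\infty$. Let $\log X$ be a stationary renewal process with spacings distributed like $\xi$. Then every limit in law of $\Delta^tX$ is a Poisson mixture with rate $\theta$. Moreover $\Delta X\ed X$ if and only if $H$ has the {\upshape beta}$(1,\theta)$ distribution.
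\end{corollary}

Here $X$ is the limit in law as $c\to\infty$ of the rescaled tail sums $\{cR_j\}$ of the model with i.i.d.\ factors $H$. So $\GEM(0,\theta)$ is singled out among these models as the equilibrium of the operation which takes tail sums to frequencies.

On sets of $n$ points, $\Delta$ is Poincar\'e's continued fraction algorithm, which Nogueira \cite{Nogueira} showed is not ergodic for $n=3$. The infinite system behaves differently.

\begin{theorem}\label{thm:mixing}
For each $\theta>0$ the map $\Delta$ is mixing for $\pi_\theta$. In particular, if the law of $X$ is absolutely continuous with respect to $\pi_\theta$, then $\BP(\Delta^tX\in B)\to\pi_\theta(B)$ for every measurable $B$.
\end{theorem}

Our last result needs neither scale invariance nor finite entropy. It also covers the lattice analog of \eqref{spacing}. For independent Bernoulli trials with success probabilities $\theta/(\theta+i)$, $i\ge1$, and a success at $0$, the numbers of gaps of lengths $k=1,2,\dots$ are independent Poisson$(\theta/k)$ variables \cite{ABT92,NP}. This fact is the basis of the Feller coupling. The same trials indicate which gaps in a $\GEM(0,\theta)$ sample are non-zero \cite[\S3.2]{PY}.

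\begin{theorem}\label{thm:poisson}
\begin{itemize}
\item[\upshape(i)] Let $X$ be a Poisson process on $(0,\infty)$ whose intensity $\Lambda$ is non-zero, diffuse, and finite on compact sets. Then $\Delta X$ is a Poisson process, with intensity finite on compact sets, if and only if $\Lambda(dx)=\theta\,dx/x$ for some $\theta>0$.
\item[\upshape(ii)] Let $X\subseteq\BN$ contain each $i$ independently with probability $b_i\in[0,1)$, where not all $b_i$ vanish. The numbers of gaps of lengths $1,2,\dots$ are independent Poisson variables with finite means if and only if there are $\theta>0$ and $d\in\BN$ such that $b_{kd}=\theta/(\theta+k)$ for all $k\ge1$ and all other $b_i$ vanish.
\end{itemize}
\end{theorem}

The key to Theorems \ref{thm:main} and \ref{thm:mixing} is a symmetry between the frequencies of species and their times of discovery. In Section \ref{sec:ext} we use it to extend $\Delta$ to an invertible map which is conjugate to its own inverse. This gives two monotone entropies, one for each direction of time (Section \ref{sec:entropy}). In Section \ref{sec:limit} we show that when both have stopped changing, the process is invariant under independent displacements of its points, and hence is a Poisson mixture. Theorem \ref{thm:mixing} is proved in Section \ref{sec:mixing}, and Theorem \ref{thm:poisson} by a separate argument in Section \ref{sec:converse}.

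Several ingredients are borrowed. The invariance of the extended map is a form of the hold-jump description in \cite{PYou}, and is related to the planar picture in \cite{Gnedin}. Extending a linear continued fraction algorithm by dual variables is a device of Arnoux and Nogueira \cite{AN}. The use of entropy to identify stationary states of infinite systems goes back to Holley \cite{Holley}; see also \cite{FFL}. Playing the two directions of time against each other is in the spirit of Hopf's argument for ergodicity.

\section{Point processes of frequencies and discovery times}\label{sec:ext}

A \emph{marked configuration} is a collection $\omega=\{(x_i,q_i)\}$ of points of $(0,\infty)^2$ whose \emph{positions} $x_i$ are locally finite in $(0,\infty)$. The \emph{mark} of the $i$th point is
\[
w_i:=x_iq_i .
\]
Scaling by $c$ sends $(x,q)$ to $(cx,q/c)$, so it leaves marks unchanged. Convergence of marked configurations means convergence of $\sum_i f(x_i,w_i)$ for every bounded continuous $f$ which vanishes for $x$ outside some compact set.

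For a law $\lambda$ on marked configurations, let $\pp\lambda$ be the law of the positions. For a law $\nu$ of a point process, let $\mm\nu$ be the marked law obtained by giving the points independent standard exponential marks. Under $\mm\nu$ we may think of $x_i$ as the abundance of a species, and of $q_i$ as the time when it is discovered by Poisson sampling.

Suppose the positions are distinct and accumulate at both $0$ and $\infty$, and index them increasingly by $\BZ$. Define
\begin{equation}\label{ST}
S\omega:=\{(q_i,x_i)\},\qquad T\omega:=\{(y_i,Q_i)\},\qquad\mbox{where}\quad y_i:=x_i-x_{i-1},\quad Q_i:=\sum_{k\ge i}q_k .
\end{equation}
Both maps fix the empty configuration. We use the same letters $S,T,\Delta$ for the induced maps on laws.

Suppose $\lambda$ is scale invariant, with distinct positions and $\BE\sum_{x_i\in W_1}(1+w_i)<\infty$. Then almost surely $\omega$ is either empty or of the above form. The $Q_i$ are finite, because Campbell's formula gives
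\begin{equation}\label{campbell}
\BE\sum_{x_i\ge z}q_i=\frac1z\,\BE\sum_{x_i\in W_1}w_i .
\end{equation}
We will use the \emph{mass transport principle}: if a scale invariant process moves mass by a rule which commutes with scaling, then the expected mass sent from $W_1$ equals the expected mass received in $W_1$. It shows that $T\lambda$ is scale invariant with the same rate as $\lambda$. So is $S\lambda$, by Campbell's formula.

The positions of $ST\omega$ are the $Q_i$, which decrease in $i$. Their gaps are $Q_i-Q_{i+1}=q_i$. The sum of the second coordinates over positions at least $Q_i$ is $\sum_{k\le i}y_k=x_i$. Hence
\begin{equation}\label{algebra}
\pp T=\Delta\pp,\qquad S^2=\mathrm{id},\qquad TST=S .
\end{equation}

\begin{lemma}\label{lem:inv}
Both $S$ and $T$ preserve $\mm\pi_\theta$.
\end{lemma}

\begin{proof}
The law $\mm\pi_\theta$ is Poisson with intensity $\theta\re^{-xq}\,dx\,dq$, which is symmetric. This proves the claim for $S$.

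For $T$, fix $a>0$ and list the positions above $a$ as $x_1<x_2<\cdots$. Put $x_0:=a$ and define $y_i,Q_i$ by \eqref{ST}. Given the first $n$ of these points, $Q_{n+1}$ has Laplace transform
\[
\exp\Bigl(-\int_{x_n}^\infty\frac{s}{x+s}\,\frac{\theta\,dx}{x}\Bigr)=\Bigl(\frac{x_n}{x_n+s}\Bigr)^\theta ,
\]
so it is gamma$(\theta)$ with rate $x_n$. The joint density of $x_1,\dots,x_n$, $q_1,\dots,q_n$ and $Q_{n+1}$ is therefore
\[
\frac{\theta^na^\theta}{\Gamma(\theta)}\,Q_{n+1}^{\theta-1}\exp\Bigl(-\sum_{i=1}^nx_iq_i-x_nQ_{n+1}\Bigr).
\]
By summation by parts, the exponent is $-aQ_1-\sum_{i\le n}y_iQ_i$. The change of variables to $Q_1,\dots,Q_{n+1}$, $y_1,\dots,y_n$ has Jacobian $1$, and gives the density
\[
\frac{a^\theta Q_1^{\theta-1}\re^{-aQ_1}}{\Gamma(\theta)}\,\prod_{i=1}^n\frac{\theta Q_{i+1}^{\theta-1}}{Q_i^{\theta}}\;Q_i\re^{-Q_iy_i}.
\]
So the ratios $Q_{i+1}/Q_i$ are i.i.d.\ beta$(\theta,1)$, independent of $Q_1$. Given all the $Q_i$, the $y_i$ are independent exponentials with rates $Q_i$. Thus given $Q_1$, the points $(y_i,Q_i)$ with $i\ge2$ form a Poisson process with intensity $\theta\re^{-yQ}\,dy\,dQ$ on $\{Q<Q_1\}$. These are exactly the points of $T\omega$ in that region. Finally, $Q_1\to\infty$ as $a\downarrow0$.
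\end{proof}

Taking positions in Lemma \ref{lem:inv} recovers \eqref{spacing}.

\section{Entropy of the iterated gaps}\label{sec:entropy}

For a scale invariant marked law $\lambda$, define $H_L(\lambda)$ and $h(\lambda)$ as in \eqref{hdef}, with reference law $\mm\pi_1$. Let $\KK_C$ be the set of such laws with $h\le C$. We use the following standard facts, for which see \cite{GZ}.

Relative entropy is convex and lower semicontinuous, and does not increase under measurable maps. For a Poisson reference law it is superadditive over disjoint windows, so that $h=\sup_LH_L/L$. The set $\KK_C$ is compact. On $\KK_C$ the positions are almost surely distinct, the rate is continuous, and $\BE\sum_{x_i\in W_1}w_i$ is bounded. The last two facts hold because under $\mm\pi_1$ the number of points in $W_1$ has all exponential moments, and the sum of their marks has some exponential moment.

Note that $h(\mm\nu)=h(\nu)$. For a marked law of finite entropy put
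\[
c(\lambda):=h(\lambda)-h(\pp\lambda).
\]

\begin{lemma}\label{lem:c}
We have $c\ge0$. If $\lambda_n\in\KK_C$, $\pp\lambda_n\to\nu$ and $c(\lambda_n)\to0$, then $\lambda_n\to\mm\nu$.
\end{lemma}

\begin{proof}
By the chain rule, $C_L:=H_L(\lambda)-H_L(\pp\lambda)$ is the relative entropy of $\lambda$ with respect to $\mm\pp\lambda$ on $W_L$. It is the mean relative entropy of the marks in $W_L$, given the positions in $W_L$, with respect to independent exponentials. This reference law is a product, and conditioning on more positions can only increase a mean relative entropy. So $C_L$ is superadditive in $L$, and $0\le C_L\le Lc(\lambda)$.

By Pinsker's inequality and scale invariance, the total variation distance between $\lambda_n$ and $\mm\pp\lambda_n$ on any compact window tends to $0$. Also $\mm\pp\lambda_n\to\mm\nu$.
\end{proof}

\begin{lemma}\label{lem:F}
Each of the maps $F=S$ and $F=T$ preserves $h$ on $\KK_C$, and is continuous on $\KK_C$.
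\end{lemma}

\begin{proof}
Let $\omega$ have law $\lambda\in\KK_C$, with rate $\theta$. Write $N_W$ for the number of positions in $W$. Let $\omega_n$ be random marked configurations on which $F$ is defined and which converge in law to $\omega$. We claim that $F\omega_n\to F\omega$ in law, provided that
\begin{itemize}
\item[(a)] for some constant $A$, every $\omega_n$ satisfies $\BE\sum_{x_i\ge z}q_i\le A/z$ for all $z>0$;
\item[(b)] $\limsup_n\BE N_W(F\omega_n)\le\BE N_W(F\omega)$ for each compact interval $W$.
\end{itemize}
Indeed, by Skorokhod's theorem we may suppose that $\omega_n\to\omega$ almost surely. The positions of $\omega$ are distinct, so consecutive points of $\omega$ are limits of consecutive points of $\omega_n$. Hence the points of $F\omega$ are limits of distinct points of $F\omega_n$. For $F=T$ the second coordinates converge in probability, because (a) controls the tails of the sums $Q_i$. By (b), the expected number of other points of $F\omega_n$ in $W$ tends to $0$. This proves the claim.

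If the $\omega_n$ have laws in $\KK_C$, then (a) follows from \eqref{campbell}, and (b) holds because the rates converge. So $F$ is continuous on $\KK_C$.

Next we show that $h(F\lambda)\le h(\lambda)$. Let $\omega^L$ agree with $\omega$ on $W_L$, and with an independent sample from $\mm\pi_1$ elsewhere. Its law has relative entropy $H_L(\lambda)$ with respect to $\mm\pi_1$ on the whole of $(0,\infty)$. By Lemma \ref{lem:inv}, the relative entropy of $F\omega^L$ is at most $H_L(\lambda)$.

Let $\omega_L$ be $\omega^L$ scaled by $\re^{-U}$, for an independent $U$ uniform on $[0,L]$. Then $\omega_L\to\omega$ in law as $L\to\infty$, and (a) holds. The configuration $F\omega_L$ is $F\omega^L$ scaled by $\re^{-U}$ if $F=T$, and by $\re^{U}$ if $F=S$. So for $W=[\alpha,\beta]$,
\[
\BE N_W(F\omega_L)\le\frac{\log(\beta/\alpha)}{L}\,\BE N_V(F\omega^L),
\]
where $V=[\alpha,\beta\re^L]$ for $T$ and $V=[\alpha\re^{-L},\beta]$ for $S$. Points of $\omega^L$ in $W_L$ contribute at most $\theta L$ to the last expectation. The contribution of the other points is bounded in $L$, as follows.
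\begin{itemize}
\item For $T$, at most $1/\alpha$ points below $1$ end a gap of length at least $\alpha$. Above $\re^L$, apart from the first point, the expected number which end a gap of length at most $\beta\re^L$ is at most $\int_1^\infty\beta z^{-2}dz=\beta$.
\item For $S$, the points below $1$ contribute at most $\int_0^1\beta x\,dx/x=\beta$. Those above $\re^L$ contribute at most $\int_1^\infty\re^{-\alpha z}dz/z$.
\end{itemize}
This proves (b), so $F\omega_L\to F\omega$ in law.

Fix $k>0$, and let $H(u)$ be the relative entropy of $F\omega^L$ on the window $\re^uW_k$. By superadditivity,
\[
\int_{-\infty}^{\infty}H(u)\,du=\int_0^k\sum_{j\in\BZ}H(u+jk)\,du\le kH_L(\lambda)\le kL\,h(\lambda).
\]
By convexity, the relative entropy of $F\omega_L$ on $W_k$ is at most $k\,h(\lambda)$. Lower semicontinuity gives $H_k(F\lambda)\le k\,h(\lambda)$, so $h(F\lambda)\le h(\lambda)$. Equality now follows from $S^2=\mathrm{id}$ and $TST=S$.
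\end{proof}

It follows that $\Delta=\pp T\mm$ is continuous on laws of entropy at most $C$, and that
\begin{equation}\label{production}
h(\nu)-h(\Delta^k\nu)=c(T^k\mm\nu)\ge0 .
\end{equation}
So taking gaps never increases the entropy. What is lost by the positions is carried by the marks. Combining \eqref{production} with Lemmas \ref{lem:c} and \ref{lem:F} gives:

\begin{corollary}\label{crl:steady}
Suppose $h(\nu_n)\le C$, $\nu_n\to\nu$ and $h(\nu_n)-h(\Delta^k\nu_n)\to0$. Then $T^j\mm\nu=\mm\Delta^j\nu$ for $0\le j\le k$.
\end{corollary}

\section{Limit laws for the iterated gaps}\label{sec:limit}

We first show that two sets of marks carried by the same positions are brought together by $T$. Fix $\theta$, and call a marked law \emph{balanced} if it equals $\mm\nu$ or $S\mm\nu$ for some scale invariant $\nu$ with finite entropy and rate $\theta$. A balanced law satisfies $\BE\sum_{x_i\in W_1}w_i=\theta$ and
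\begin{equation}\label{balanced}
\BE\Bigl|\sum_{x_i\in W_L}(w_i-1)\Bigr|\le A\sqrt L\qquad(L\ge1),
\end{equation}
where $A$ depends only on $\theta$. For $\mm\nu$ this holds with $A=\sqrt\theta$, by computing the second moment. For $S\mm\nu$ the sum runs over the points of a sample from $\mm\nu$ with $w_i/x_i\in W_L$. By Campbell's formula, replacing this condition by $1/x_i\in W_L$ changes the sum by at most $2\theta\,\BE|(w-1)\log w|$ in mean, for $w$ standard exponential.

\begin{lemma}\label{lem:sync}
There is a sequence $\eps_k\to0$, depending only on $\theta$, with the following property. Let $\omega$ be scale invariant, and let $\omega'$ have the same positions and new independent exponential marks. Suppose the laws of $T^j\omega$ and $T^j\omega'$ are balanced for $0\le j\le k$. Then the marks $w_i$ and $w_i'$ of $T^k\omega$ and $T^k\omega'$ satisfy
\[
\BE\sum_{x_i\in W_1}|w_i-w_i'|\le\eps_k .
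\]
\end{lemma}

\begin{proof}
The configurations $T^j\omega$ and $T^j\omega'$ have the same positions. Let $D_j$ be the above expectation at time $j$, so that $D_0\le2\theta$. At time $j$ put
\[
Z(z):=\sum_{x_i\ge z}(q_i-q_i'),\qquad Z^{\pm}:=\sum_{x_i\ge1}\frac{(w_i-w_i')^\pm}{x_i}.
\]
As in \eqref{campbell}, $D_j=\BE(Z^++Z^-)$.

At time $j+1$, the two marks at the position $y_i$ differ by
\[
y_i\,|Z(x_i)|=\int_{x_{i-1}}^{x_i}|Z(z)|\,dz .
\]
The law of $zZ(z)$ does not depend on $z$. So the mass transport principle gives
\[
D_{j+1}=\int_1^{\re}\BE|Z(z)|\,dz=\BE|Z(1)|=\BE|Z^+-Z^-| .
\]
Therefore
\begin{equation}\label{dissipation}
D_j-D_{j+1}=2\,\BE\min(Z^+,Z^-)\ge0 .
\end{equation}

For $L\ge1$ put $B^\pm:=\sum_{x_i\in W_L}(w_i-w_i')^\pm$, so that $B^\pm\le\re^LZ^\pm$. We have
\[
B^++B^-=2\min(B^+,B^-)+|B^+-B^-| .
\]
Taking expectations, and using \eqref{balanced} and \eqref{dissipation},
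\[
LD_j\le\re^L(D_j-D_{j+1})+2A\sqrt L .
\]
Sum this over $0\le j<k$ and use $D_j\ge D_k$, to get
\[
D_k\le\frac{2\theta\re^L}{kL}+\frac{2A}{\sqrt L}.
\]
Now take $L=\max(1,\frac12\log k)$.
\end{proof}

The map $\pp S\mm$ replaces each point $x_i$ by $w_i/x_i$. So $M:=(\pp S\mm)^2$ multiplies the points by i.i.d.\ ratios of two independent exponentials. On the logarithmic scale it displaces them independently, according to a symmetric bounded density $\varphi$. For convenience we recall the theorem of Dobrushin \cite{Dobrush,Stone} on such displacements, in the form needed here.

\begin{lemma}\label{lem:dob}
Let $X$ be scale invariant with finite rate, and let $\bar\theta:=\lim N_{W_L}(X)/L$ be its sample rate. Let $X^{(n)}$ be obtained from $X$ by $n$ such displacements. For continuous $f\ge0$ with compact support in $(0,\infty)$,
\[
\BE\Bigl[\exp\Bigl(-\sum_{x\in X^{(n)}}f(x)\Bigr)\Bigm|X\Bigr]\to\exp\Bigl(-\bar\theta\int(1-\re^{-f(x)})\frac{dx}x\Bigr)\quad\mbox{in probability.}
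\]
In particular, a scale invariant law with finite rate which is fixed by $M$ is a Poisson mixture.
\end{lemma}

\begin{proof}
Put $g(u):=1-\exp(-f(\re^u))$ and $g_n:=g*\varphi^{*n}$. The conditional expectation is $\prod_{x\in X}(1-g_n(\log x))$, and $\sup g_n\to0$. For the uniform density $u_L$ on $[0,L]$ we have $\|g_n-g_n*u_L\|_1\to0$ as $n\to\infty$. By the mean ergodic theorem, $\sum_x(g_n*u_L)(\log x)$ tends to $\bar\theta\int g$ in $L^1$ as $L\to\infty$, uniformly in $n$. So $\sum_xg_n(\log x)\to\bar\theta\int g$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be the law of $X$, and put $C:=h(\mu)$ and $\mu_t:=\Delta^t\mu$. By \eqref{production}, $h(\mu_t)$ decreases to a limit. So all the laws $\mm\mu_t$ lie in $\KK_C$, which proves the first assertions. All laws which appear below have entropy at most $C$ and rate $\theta$.

Suppose $\mu_{t_n}\to\nu$ with $t_n\to\infty$. By Corollary \ref{crl:steady},
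\begin{equation}\label{forward}
T^j\mm\nu=\mm\Delta^j\nu\qquad(j\ge0).
\end{equation}

To obtain a similar identity in reversed time, attach marks at time $s$ and carry them to a time $t\ge s$. Put
\[
\lambda_{s,t}:=T^{t-s}\mm\mu_s,\qquad\kappa_{s,t}:=\pp S\lambda_{s,t}.
\]
By \eqref{algebra},
\[
\Delta\kappa_{s,t+1}=\pp TST\lambda_{s,t}=\kappa_{s,t}.
\]
So by \eqref{production}, $h(\kappa_{s,t})$ \emph{increases} with $t$, to a limit $g_s\le C$. Choose $s_n\le t_n$ tending to infinity so slowly that $g_{s_n}-h(\kappa_{s_n,t_n})\to0$. Now $\pp\lambda_{s_n,t_n}=\mu_{t_n}\to\nu$, and
\[
c(\lambda_{s_n,t_n})=h(\mu_{s_n})-h(\mu_{t_n})\to0 .
\]
So $\lambda_{s_n,t_n}\to\mm\nu$ by Lemma \ref{lem:c}. By Lemma \ref{lem:F}, for each $k\ge0$,
\[
\kappa_{s_n,t_n+k}\to\kappa_k:=\pp ST^k\mm\nu ,
\]
and $\Delta^j\kappa_k=\kappa_{k-j}$ for $j\le k$. Moreover
\[
h(\kappa_{s_n,t_n+k})-h(\Delta^k\kappa_{s_n,t_n+k})\le g_{s_n}-h(\kappa_{s_n,t_n})\to0 .
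\]
A second application of Corollary \ref{crl:steady} gives
\begin{equation}\label{backward}
T^j\mm\kappa_k=\mm\kappa_{k-j}\qquad(0\le j\le k).
\end{equation}

Fix $k$, and let $\omega$ have law $ST^k\mm\nu$, whose positions have law $\kappa_k$. Define $\omega'$ as in Lemma \ref{lem:sync}, so that $\omega'$ has law $\mm\kappa_k$. For $0\le j\le k$, the law of $T^j\omega$ is
\[
ST^{k-j}\mm\nu=S\mm\Delta^{k-j}\nu
\]
by \eqref{algebra} and \eqref{forward}. The law of $T^j\omega'$ is $\mm\kappa_{k-j}$ by \eqref{backward}. All these laws are balanced. At $j=k$, Lemma \ref{lem:sync} therefore gives a scale invariant coupling of $S\mm\nu$ and $\mm\kappa_0$, with the same positions, in which the marks in $W_1$ differ by at most $\eps_k$ in expected total. These two laws do not depend on $k$, so
\[
S\mm\nu=\mm\kappa_0 .
\]
It follows that $\pp S\mm\nu=\kappa_0$ and $\pp S\mm\kappa_0=\pp\mm\nu=\nu$. Thus $M\nu=\nu$, and $\nu$ is a Poisson mixture by Lemma \ref{lem:dob}.
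\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:ram}]
We check that $X$ has finite entropy. The restriction of $\log X$ to $[0,L)$ is determined by two things: the first non-negative point, truncated at $L$, and the spacings which follow the points in $[0,L)$. Under $\pi_1$ that first point and the spacings are standard exponential.

For $X$, the first point has a density bounded by $\theta$. After truncation its relative entropy is at most $L+\log^+\theta$. The spacings form a stopped i.i.d.\ sequence of expected length $\theta L$, and each has relative entropy $\int g\log g+1/\theta<\infty$. By the chain rule $H_L=O(L)$, so Theorem \ref{thm:main} applies.

The sample rate of $X$ is the constant $\theta$. So the law of $X$ is a Poisson mixture only if it is $\pi_\theta$, that is, only if $\xi$ is exponential with rate $\theta$. This says that $H$ is beta$(1,\theta)$. Now apply Corollary \ref{crl:fixed}.
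\end{proof}

\begin{remark}
If $X$ has non-random sample rate $\theta$, we expect that $\Delta^tX$ converges in law to $\pi_\theta$ itself. We have not proved this. Theorem \ref{thm:main} allows regions of different rates to persist on growing logarithmic scales. Nor do we classify the fixed points of infinite entropy.
\end{remark}

\section{Mixing}\label{sec:mixing}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
By Lemma \ref{lem:inv} and \eqref{algebra}, $T$ is an invertible map which preserves $\mm\pi_\theta$, and $\Delta$ is a factor of it. So it suffices to show that $T$ is mixing. Let $Uf:=f\circ T$ and $Vf:=f\circ S$ on $L^2(\mm\pi_\theta)$. Let $\mathcal X$ be the subspace of functions of the positions, and put $\mathcal X_t:=U^t\mathcal X$ for $t\in\BZ$. These subspaces decrease as $t$ increases.

We claim that their union is dense. Let $\omega_t:=T^t\omega_0$, $t\in\BZ$, be the stationary orbit. At time $-k$ replace the marks by new independent exponentials, and apply $T^k$ to obtain $\omega_0'$. Given the positions of $\omega_{-k}$, the configurations $\omega_0$ and $\omega_0'$ are independent and identically distributed. Take $\phi(\omega):=\exp(-\sum_if(x_i,w_i))$, with $f\ge0$ Lipschitz and of compact support. By Lemma \ref{lem:sync},
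\[
\operatorname{dist}(\phi,\mathcal X_{-k})^2=\tfrac12\,\BE\bigl(\phi(\omega_0)-\phi(\omega_0')\bigr)^2\to0 .
\]
Such functions $\phi$ span a dense subspace, so the claim follows.

Consequently
\[
L^2=\Bigl(\bigcap_t\mathcal X_t\Bigr)\oplus\bigoplus_{t\in\BZ}U^t(\mathcal X\ominus U\mathcal X).
\]
On the second summand $U$ is a bilateral shift, so its spectrum there is absolutely continuous. Hence the subspace $\mathcal H$ of vectors with singular spectral measure is contained in $\mathcal X$. Since $VUV=U^{-1}$, we have $V\mathcal H=\mathcal H$. So $\mathcal H$ is also contained in $V\mathcal X$, the space of functions of $\{q_i\}$.

Projecting a function of the positions onto $V\mathcal X$, and then back onto $\mathcal X$, averages it over one displacement of the kind in Lemma \ref{lem:dob}. By that lemma, the powers of this operator converge strongly on $\mathcal X$ to the projection onto the constants. The operator fixes $\mathcal H$, so $\mathcal H$ consists of constants. Thus every function of mean zero has an absolutely continuous spectral measure, and mixing follows from the Riemann--Lebesgue lemma.

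The second assertion follows by approximating the density of the law of $X$ in $L^1(\pi_\theta)$ by bounded functions.
\end{proof}

\section{Poisson processes and Bernoulli trials with Poisson gaps}\label{sec:converse}

This section proves Theorem \ref{thm:poisson}. The ``if'' parts are \eqref{spacing} and the lattice result recalled in the introduction. For the converse, the idea is to condition $\Delta X$ on having no lengths in a long interval. This does not affect the law of the gaps of moderate length, but it forces them to appear consecutively next to the origin, where their law can be computed.

We treat both cases together, and suppose from now on that $\Delta X$ is Poisson with an intensity $\Lambda'$ which is finite on compact sets. In case (i) put $\Lambda^*:=\Lambda$. In case (ii) put
\[
\Lambda:=-\sum_i\log(1-b_i)\,\delta_i,\qquad\Lambda^*:=\sum_if_i\,\delta_i,\qquad f_i:=\frac{b_i}{1-b_i}.
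\]
In both cases $X$ has independent restrictions to disjoint sets, and misses a set $A$ with probability $\re^{-\Lambda(A)}$. On a compact interval, the law of $X$ is proportional to the measure $\Lambda^*(dx_1)\cdots\Lambda^*(dx_k)$ on increasing sequences of length $k\ge0$.

We need a version of Raikov's theorem \cite{Raikov}.

\begin{lemma}\label{lem:raikov}
If the sum of two independent point processes $\Gamma_-$ and $\Gamma_+$ is a finite Poisson process, then $\Gamma_-$ is a Poisson process.
\end{lemma}

\begin{proof}
For measurable $g$ with $0\le g\le1$, the two functions $z\mapsto\BE\prod_{y\in\Gamma_\pm}(1+zg(y))$ are entire and of exponential type. Their product is an exponential, so they have no zeros. By Hadamard's theorem they equal $\exp(z\,\BE\sum_{y\in\Gamma_\pm}g(y))$. Now take $z=-1$.
\end{proof}

\begin{lemma}\label{lem:thin}
For each $\ell>0$,
\[
\liminf_{r\to\infty}\ \min\{\Lambda(r,r+\ell],\ \Lambda'(r,r+\ell]\}=0 .
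\]
\end{lemma}

\begin{proof}
Suppose $\Lambda(r,r+\ell]\ge c>0$ for all $r\ge r_0$. Given that a gap starts at $x\ge r_0$ and is longer than $\ell$, its length is at most $2\ell$ with probability at least $1-\re^{-c}$. At most $1+r_0/\ell$ gaps longer than $\ell$ start below $r_0$. Hence
\[
\Lambda'(\ell,\infty)\le1+\frac{r_0}{\ell}+\frac{\Lambda'(\ell,2\ell]}{1-\re^{-c}}<\infty ,
\]
and so $\Lambda'(r,r+\ell]\to0$.
\end{proof}

Fix a compact interval $K=[a,b]\subset(0,\infty)$, with $a=1$ in case (ii). Consider sequences $0=x_0<x_1<\dots<x_k$, $k\ge0$, all of whose increments lie in $K$. Give them the weight $\Lambda^*(dx_1)\cdots\Lambda^*(dx_k)$, with weight $1$ for $k=0$. Let $J$ be the resulting measure on unordered collections of increments, and let $J_\ell$ be the part of $J$ coming from sequences with $x_k\le\ell$. Write $|J|$ for the total mass.

\begin{proposition}\label{prop:J}
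The measure $J$ is finite, and $J/|J|$ is the law of a Poisson process on $K$.
\end{proposition}

\begin{proof}
Fix $\ell>\max(1,b)$. By Lemma \ref{lem:thin}, choose $r>\ell$ such that one of $\Lambda(r,r+\ell]$ and $\Lambda'(r,r+\ell]$ is at most $1/\ell$. Let $0<\delta<\min(a,\frac12)$, and call a gap \emph{short} if its length is at most $\delta$. In case (ii) there are no short gaps, and the steps which concern them can be omitted.

Call a gap \emph{allowed} if it is short, or has length in $K$, or is longer than $r$. Let $G$ be the event that all gaps are allowed, and let $\Gamma$ be the collection of gap lengths in $K$. Since $\Delta X$ is Poisson, $G$ has positive probability. Conditioning on $G$ does not change the law of the gap lengths in $K\cup(r,\infty)$.

\smallskip\noindent\emph{Short gaps stay near the origin.}
For $0<\eps<1$, let $B_\eps$ be the event that two points of $X\cap(\eps,r+\ell]$ are within $\delta$ of each other. Let $G'$ be the event that all gaps with both endpoints in $[0,\eps]$, or both in $(r+\ell,\infty)$, are allowed. Then $G\subseteq G'$, and $G'$ is independent of $X\cap(\eps,r+\ell]$. If $G'$ occurs and $X$ misses $(\eps,r+\ell]$, then $G$ occurs. Therefore
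\begin{equation}\label{short}
\BP(B_\eps\mid G)\le\re^{\Lambda(\eps,r+\ell]}\,\BP(B_\eps)\to0\qquad\mbox{as }\delta\to0 .
\end{equation}

\smallskip\noindent\emph{A long gap separates two independent parts.}
Let $E$ be the event that $X$ misses $(\ell,r+\ell]$. Let $G_-$ be the event that all gaps with both endpoints in $[0,\ell]$ are allowed, and define $G_+$ in the same way for $(r+\ell,\infty)$. Then
\[
G\subseteq G_-\cap G_+,\qquad G\cap E=G_-\cap G_+\cap E .
\]
On $G\setminus E$, let $z$ be the first point of $X$ in $(\ell,r+\ell]$. The gaps to the left of $z$ have total length $z>\ell$. There are two possibilities.

First, none of these gaps is longer than $r$. Then either the lengths in $\Gamma$ add up to more than $\ell-1$, or the short gaps to the left of $z$ add up to more than $1$. In the latter case $B_{1/2}$ occurs.

Second, one of them is longer than $r$. As $r>\ell$, it is the gap ending at $z$, and its length lies in $(r,r+\ell]$. Given $G$, this has probability at most $\Lambda'(r,r+\ell]$. It also implies that $X$ misses $(\ell,r]$ but not $(r,r+\ell]$. By independence, its probability is therefore at most
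\[
\BP(G_-)\,\BP(G_+)\,\re^{-\Lambda(\ell,r]}\bigl(1-\re^{-\Lambda(r,r+\ell]}\bigr)=\bigl(\re^{\Lambda(r,r+\ell]}-1\bigr)\,\BP(G\cap E).
\]

By the choice of $r$ and \eqref{short},
\[
\limsup_{\delta\to0}\BP(E^c\mid G)\le\eta_\ell:=\re^{1/\ell}-1+\BP\Bigl(\sum_{y\in\Gamma}y>\ell-1\Bigr),
\]
and $\eta_\ell\to0$ as $\ell\to\infty$. Take $\ell$ so large that $\eta_\ell<1$. Given $G\cap E$, the parts of $X$ in $(0,\ell]$ and in $(r+\ell,\infty)$ are independent. So $\Gamma=\Gamma_-+\Gamma_+$, where $\Gamma_-$ and $\Gamma_+$ come from these two parts and are independent. The conditional law of this sum is within total variation distance $\BP(E^c\mid G)$ of the Poisson law with intensity $\Lambda'|_K$.

\smallskip\noindent\emph{The law of the first part.}
Let $z_0$ be the last point of $X$ in $(0,a)$, or $0$ if there is none. On $G$, all gaps to the left of $z_0$ are short. So if $\delta<\eps$, then $z_0>2\eps$ implies $B_\eps$. By \eqref{short}, $z_0\to0$ in probability given $G\cap E$, as $\delta\to0$.

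Now condition also on $X\cap(0,a)$. Then $X\cap[a,\ell]$ has its original law, conditioned on the event that each of its increments, the first measured from $z_0$, is at most $\delta$ or lies in $K$. In case (i), $\Lambda$ is diffuse. So as $z_0,\delta\to0$, the indicator of this event converges almost surely to that of the event that all increments, the first measured from $0$, lie in $K$. In case (ii) the two events coincide. The limit event has positive probability, since it contains the empty set. Hence, given $G\cap E$, the law of $\Gamma_-$ converges to $J_\ell/|J_\ell|$ as $\delta\to0$.

\smallskip
Since $\Gamma_-$ is empty when $\Gamma$ is, we get $1/|J_\ell|\ge\re^{-\Lambda'(K)}-\eta_\ell$. So $J$ is finite. Let $\ell\to\infty$, with $\delta=\delta(\ell)$ tending to $0$ fast enough. Then the law of $\Gamma_-$ tends to $J/|J|$, and the law of $\Gamma_-+\Gamma_+$ tends to the Poisson law with intensity $\Lambda'|_K$. The processes $\Gamma_+$ are tight, so they converge in law along a subsequence. Lemma \ref{lem:raikov} completes the proof.
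\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
For a Poisson process with finite intensity $\kappa$, the weights of configurations with one and two points, relative to the empty one, are $\kappa$ and $\frac12\kappa\otimes\kappa$. So in Proposition \ref{prop:J}, the one-point configurations show that $\kappa=\Lambda^*|_K$. Since $K$ can be taken arbitrarily large, the two-point configurations show that
\begin{equation}\label{cauchy}
\Lambda^*(dy)\,\Lambda^*(y+dy')+\Lambda^*(dy')\,\Lambda^*(y'+dy)=\Lambda^*(dy)\,\Lambda^*(dy')\qquad\mbox{on }(0,\infty)^2 .
\end{equation}

In case (ii) this reads
\[
(f_i+f_j)f_{i+j}=f_if_j\qquad(i,j\ge1).
\]
So the set $\{i:f_i>0\}$ is closed under sums and positive differences, and hence equals $d\BN$ for some $d$. On this set $1/f$ is additive. Thus $f_{kd}=\theta/k$ for some $\theta>0$, which gives $b_{kd}=\theta/(\theta+k)$.

In case (i), $\Lambda$ is non-zero and diffuse, so for each $\eps>0$ the first term in \eqref{cauchy} charges $\{y'<\eps\}$. Hence $\Lambda(0,\eps)>0$. Let $A$ be the set of $y>0$ such that $\Lambda(y+\cdot)\le\Lambda$ on $(0,\infty)$. By \eqref{cauchy}, $A$ contains $\Lambda$-almost every $y$, so it has arbitrarily small elements. It is closed under addition, and is a closed subset of $(0,\infty)$. So $A=(0,\infty)$.

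It follows that $\Lambda$ has a non-increasing density $f$, which we take to be right continuous. Then \eqref{cauchy} gives
\[
\bigl(f(y)+f(y')\bigr)f(y+y')=f(y)f(y')
\]
almost everywhere, and hence everywhere by right continuity. The density is positive near $0$, and $f(2y)=f(y)/2$ wherever $f(y)>0$. So $f$ is positive everywhere. Thus $1/f$ is additive and monotone, and $f(x)=\theta/x$ for some $\theta>0$.
\end{proof}

\end{document}
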